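\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}

\title{Walls and chambers for number systems over orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OO$ be an order in a number field and let $p\in\OO[x]$ be monic of degree $n$. A fundamental domain $\F$ of $\OO$ attaches a digit set $D_\F$ to each shift $p(x+\alpha)$. Peth\H{o} and Thuswaldner proved, under two conditions on $\F$, that $(p(x+\alpha),D_\F)$ has the finiteness property for large $\alpha$ in a narrow cone around the positive axis. We treat all bounded $\F$ and all directions. The space $\OO\otimes\R$ is cut into chambers by walls that depend only on $\F$ and $n$. If the distance from $\alpha$ to the walls exceeds $\rho+cn$, where $\rho$ is the root radius of $p$ and $c=c(\F)$, then the finiteness property is equivalent to the nilpotency of an explicit map of a finite set, attached to the chamber of $\alpha$. The bound is optimal up to the value of $c$. For canonical number systems over $\Z$ we show that the best bound is $\rho+(0.5462\ldots+o(1))n$. We give an application to relative power integral bases.
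\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following question. Given a monic polynomial $p$ over an order $\OO$, for which $\alpha\in\OO$ is $p(x+\alpha)$ the basis of a number system in which all expansions are finite?

The question goes back to the case $\OO=\Z$. A monic $q\in\Z[x]$ is a \emph{CNS polynomial} (CNS stands for canonical number system) if every class of $\Z[x]/(q)$ contains a polynomial with coefficients in $\{0,\dots,|q(0)|-1\}$. Kov\'acs~\cite{Kov} proved that $p(x+m)$ is a CNS polynomial for all large integers $m$; see also Kov\'acs and Peth\H{o}~\cite{KP}. His criterion is that the coefficients be monotone. By the Gauss--Lucas theorem it applies if $m>\rho+n$, where $n=\deg p$ and $\rho$ is the largest modulus of a zero of $p$. Madritsch and Ziegler~\cite{MZ} gave a bound of this form for cyclotomic polynomials. Further criteria can be found in Akiyama and Rao~\cite{AR} and Kane~\cite{Kane}.

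Peth\H{o} and Thuswaldner~\cite{PT} introduced generalized number systems (GNS) over an order $\OO$ of a number field, with digit sets $D_\F$ cut out by a fundamental domain $\F$. Their main result \cite[Theorem~4.1]{PT} assumes that
\begin{equation}\label{eq:PT}
0\in{\rm int}(\F\cup(\F-1)),\qquad \xi\in\F\ \text{ for all small $\xi$ with }\lambda(\xi)\ge0,
\end{equation}
where $\lambda$ is the first coordinate in a $\Z$-basis $\omega_1=1,\omega_2,\dots,\omega_k$ of $\OO$. It gives an unspecified $\eta>0$, depending on $p$ and $\F$, such that $(p(x+\alpha),D_\F)$ has the finiteness property if
\begin{equation}\label{eq:narrow}
\alpha=m_1\omega_1+\dots+m_k\omega_k,\qquad \max\{1,|m_2|,\dots,|m_k|\}<\eta m_1 .
\end{equation}
In the other direction they showed, for suitable $\F$, that the property fails for large negative integers $\alpha$. Evertse, Gy\H{o}ry, Peth\H{o}, and Thuswaldner~\cite{EGPT} extended this to orders with zero divisors and replaced the half-space in \eqref{eq:PT} by a cone. Their results also concern only shifts close to the real axis. The case that all conjugates of $\alpha$ are large is posed as a problem in \cite[Remark~6.4]{PT}, and the unit square over $\Z[i]$ satisfies the hypotheses of neither paper.

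Our main result, Theorem~\ref{th:main}, holds for every bounded $\F$ and gives a condition that is both necessary and sufficient. It applies to each $\alpha$ whose distance from a set of \emph{walls} exceeds $\rho+cn$. The walls depend only on $\F$ and $n$, and $c$ is an explicit constant depending only on $\F$. The proof uses the Grace--Walsh--Szeg\H{o} theorem to trade all lower order terms for a displacement of $\alpha$.

In Section~\ref{sec:cones} we deduce that under \eqref{eq:PT} the narrow cone \eqref{eq:narrow} can be replaced by the cone
\[
\lambda(\alpha^{-1})>0,\ \dots,\ \lambda(\alpha^{-n})>0,
\]
and in general by no larger one. We also solve the problem from \cite[Remark~6.4]{PT}, which is the simplest case, and count the shifts with finiteness property when $\F$ is polyhedral. Section~\ref{sec:sharp} shows that the bound $\rho+cn$ has the right shape, and finds the asymptotically best constant in the theorem of Kov\'acs. It equals $0.5462\ldots$ and comes from a cycle of length $12$.

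Shifts close to the walls are not classified in general. In Section~\ref{sec:walls} we classify them, up to finitely many, in two imaginary quadratic cases that include the square. We also show that for semialgebraic $\F$ in large degree the conclusion of \cite[Theorem~4.1]{PT} is undecidable. Section~\ref{sec:rel} treats relative power integral bases.

\section{Number systems and their carry sequences}

Let $\K$ be a number field of degree $k$, let $\OO$ be an order in $\K$, and put $A=\OO\otimes\R$. The embeddings of $\K$ in $\C$ extend to maps $\xi\mapsto\xi^{(l)}$ on $A$. Distances in $A$ refer to the norm $\|\xi\|=\max_l|\xi^{(l)}|$. The distance from $\xi$ to the set $A\setminus A^\times$ of noninvertible elements is $\min_l|\xi^{(l)}|$. For monic $p\in\OO[x]$ let $\rho(p)$ be the largest modulus of a zero of one of the conjugates $p^{(l)}$.

Throughout, $\F\subset A$ is a bounded set that contains $0$ and exactly one point of each class of $A/\OO$. Let $q=x^n+q_{n-1}x^{n-1}+\dots+q_0\in\OO[x]$ with $n\ge1$ and $q_0\ne0$. Then $D_\F=q_0\F\cap\OO$ is a complete residue system modulo $q_0$. The GNS $(q,D_\F)$ has the \emph{finiteness property} if every class of $\OO[x]/(q)$ contains a polynomial with coefficients in $D_\F$. Given $p$ and $\F$, we call $\alpha\in\OO$ \emph{good} if $p(\alpha)\in A^\times$ and $(p(x+\alpha),D_\F)$ has the finiteness property. Otherwise $\alpha$ is \emph{bad}.

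\begin{definition}
Put $q_n=1$ and $r_j=q_j/q_0$. A \emph{carry sequence} of $q$ is a sequence $(z_t)_{t\ge-n}$ in $\OO$ such that
\[
z_t+s_t\in\F\quad(t\ge0),\qquad\text{where } s_t=r_1z_{t-1}+\dots+r_nz_{t-n}.
\]
\end{definition}

Any initial values $z_{-n},\dots,z_{-1}$ determine a unique carry sequence, and $n$ consecutive zeros are followed only by zeros. The next lemma is the usual passage to a shift radix system, see \cite{ABBPT} for $\Z$ and \cite{BKT} for $\Z[i]$.

\begin{lemma}\label{lem:carry}
The GNS $(q,D_\F)$ has the finiteness property if and only if every carry sequence is ultimately zero.
\end{lemma}

\begin{proof}
Attach to the initial values the polynomial $a=\sum_{t=0}^{n-1}\big(\sum_{j=t+1}^nq_jz_{t-j}\big)x^t$. As $q_n=1$, this is a bijection from $\OO^n$ onto the polynomials of degree less than $n$. For $Z=\sum_{t\ge0}z_tx^t$ the coefficient of $x^t$ in $a+qZ$ is $q_0(z_t+s_t)$. So the carry sequence gives the only $Z\in\OO[[x]]$ for which all coefficients of $a+qZ$ are digits. Hence $a$ has a finite expansion if and only if this $Z$ is a polynomial.
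\end{proof}

Let $V=\overline\F\cap\OO$, a finite set. Choose $b\ge1$ with $\|\xi\|\le b$ on $\F$, and $0<\varepsilon\le1$ such that every point of $\OO\setminus V$ has distance greater than $\varepsilon$ from $\F$. Put
\begin{equation}\label{eq:c}
c=6b^k/\varepsilon .
\end{equation}
If $\|\xi\|\le\varepsilon$, the unique $w\in\OO$ with $w+\xi\in\F$ lies in $V$. We denote it by $\kappa(\xi)$, and we fix any extension of $\kappa$ to a map $A\to V$.

We call $\F$ \emph{polyhedral} if it is a finite union of sets, each given by finitely many strict or weak affine inequalities. In this case there are nonzero linear forms $\lambda_1,\dots,\lambda_s$ whose signs determine $\kappa$ near $0$. We then choose $\varepsilon$ and the extension so that these signs determine $\kappa$ on all of $A$.

\begin{lemma}\label{lem:V}
Suppose that $\sigma:=\|r_1\|+\dots+\|r_n\|\le\varepsilon/(3b)$. Then every carry sequence ultimately lies in $V$. After $n$ consecutive terms in $V$, all terms lie in $V$ and satisfy $z_t=\kappa(s_t)$.

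The hypothesis holds if all zeros of all conjugates of $q$ have modulus at least $cn$.
\end{lemma}

\begin{proof}
We have $\|z_t\|\le b+\frac13\max_{1\le j\le n}\|z_{t-j}\|$. So the sequence is bounded, and $\limsup\|z_t\|\le3b/2$. For large $t$ this gives $\|s_t\|\le2b\sigma<\varepsilon$, hence $z_t\in V$. If $z_{t-n},\dots,z_{t-1}\in V$, then $\|s_t\|\le b\sigma<\varepsilon$ and $z_t=\kappa(s_t)$.

Up to sign, $r_j^{(l)}$ is the $j$-th elementary symmetric function of the reciprocal zeros of $q^{(l)}$. Under the last condition we therefore have $\sigma\le(1+\frac1{cn})^n-1\le2/c\le\varepsilon/(3b)$.
\end{proof}

\section{A criterion for arbitrary fundamental domains}

We first define the walls. Fix $n\ge1$. For $\gamma\in A^\times$ and $v\in V\setminus\{0\}$ consider the letters
\[
\kappa\Big(\binom nj\,v\,\gamma^{-j}\Big)\qquad(j=1,\dots,n).
\]
Let $W_\gamma(v)$ be the word that they form, cut off after the first nonzero letter if there is one. Let $\psi_\gamma(v)$ be the last letter of $W_\gamma(v)$, and put $\psi_\gamma(0)=0$. The map $\psi_\gamma:V\to V$ is \emph{nilpotent} if one of its iterates is identically $0$.

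\begin{definition}
A point of $A$ is \emph{regular} if it has a neighborhood in $A^\times$ on which all the words $W_\gamma(v)$ are independent of $\gamma$. The other points form the closed set $\HH$ of \emph{walls}. The components of $A\setminus\HH$ are the \emph{chambers}.
\end{definition}

The map $\psi_\gamma$ is the same for all $\gamma$ in a chamber. None of these objects involves a polynomial.

\begin{theorem}\label{th:main}
Let $\OO$ be an order in a number field, let $\F\ni0$ be a bounded fundamental domain, and let $c$ be given by \eqref{eq:c}. Let $p\in\OO[x]$ be monic of degree $n\ge1$, and let $\alpha\in\OO$ satisfy
\[
{\rm dist}(\alpha,\HH)>\rho(p)+cn .
\]
Then $(p(x+\alpha),D_\F)$ has the finiteness property if and only if $\psi_\alpha$ is nilpotent.
\end{theorem}

Let $B(\alpha)$ be the closed ball with center $\alpha$ and radius $\rho(p)+cn$, and let the $r_j$ belong to $q=p(x+\alpha)$. If $B(\alpha)\subset A^\times$, then all zeros of the conjugates of $q$ have modulus greater than $cn$, and Lemma~\ref{lem:V} applies. The proof of the theorem rests on the following identity.

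\begin{lemma}\label{lem:GWS}
Suppose that $B(\alpha)\subset A^\times$. Let $1\le j\le n$ and $v_j,\dots,v_n\in V$ with $v_j\neq0$. Then there is $\gamma\in B(\alpha)$ with
\[
r_jv_j+r_{j+1}v_{j+1}+\dots+r_nv_n=\binom nj\,v_j\,\gamma^{-j}.
\]
\end{lemma}

\begin{proof}
We use the Grace--Walsh--Szeg\H{o} theorem \cite[Section~3.4]{RS}: if $\Phi(y_1,\dots,y_n)$ is a symmetric complex polynomial of degree at most one in each variable, and $y_1,\dots,y_n$ lie in a closed disk, then $\Phi(y_1,\dots,y_n)=\Phi(y,\dots,y)$ for some $y$ in that disk.

We construct $\gamma$ at each archimedean place separately. Fix an embedding and write $a=\alpha^{(l)}$ and $u_i=(v_i/v_j)^{(l)}$. Since $|N_{\K/\Q}(v_j)|\ge1$, we have $|u_i|\le b^k$. Let $\theta_1,\dots,\theta_n$ be the zeros of $p^{(l)}$ and put $y_h=1/(a-\theta_h)$. Then $r_i^{(l)}$ is the elementary symmetric function $e_i(y_1,\dots,y_n)$.

The disk with center $a$ and radius $\rho(p)$ does not contain $0$, so inversion maps it onto a disk. Hence there is $y$ with $|y^{-1}-a|\le\rho(p)$ and
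\[
\Phi:=\sum_{i=j}^nu_ie_i(y_1,\dots,y_n)=\sum_{i=j}^nu_i\binom niy^i=\binom njy^j(1+\delta).
\]
Here $n|y|\le1/c$, and $\binom n{i+1}\le\frac n2\binom ni$ for $i\ge1$. Therefore
\[
|\delta|\le b^k\sum_{h\ge1}(n|y|/2)^h\le b^kn|y|\le1/6 .
\]
Put $g=y^{-1}(1+\delta)^{-1/j}$, using the binomial series. Then $\Phi=\binom njg^{-j}\ne0$ and
\[
|g-a|\le\rho(p)+2|\delta|/|y|\le\rho(p)+cn .
\]
At a complex place we take $\gamma^{(l)}=g$.

At a real place $\Phi$ is real. If we replace all $\theta_h$ by $s\theta_h$ with $0\le s\le1$, then $\Phi$ stays real, and by the above it stays nonzero. For $s=0$ we can take $y=1/a$, so $\Phi$ has the sign of $a^j$. By continuity this also holds for $s=1$. Thus we may take $\gamma^{(l)}={\rm sgn}(a)|g|$, which is at least as close to $a$ as $g$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The ball $B(\alpha)$ is connected and does not meet $\HH$. So it lies in $A^\times$, and $W_\gamma=W_\alpha$ for all $\gamma\in B(\alpha)$.

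Consider a carry sequence with $z_{t-n+1},\dots,z_t\in V$ and $z_t=v\neq0$. We claim that $z_{t+1},z_{t+2},\dots$ begins with the word $W_\alpha(v)$. Suppose that the first $j-1$ letters are correct and that $W_\alpha(v)$ has at least $j$ letters. Then $z_{t+1}=\dots=z_{t+j-1}=0$, and Lemmas~\ref{lem:V} and~\ref{lem:GWS} give
\[
z_{t+j}=\kappa(r_jv+r_{j+1}z_{t-1}+\dots+r_nz_{t+j-n})=\kappa\Big(\binom njv\gamma^{-j}\Big)
\]
for some $\gamma\in B(\alpha)$. This is the $j$-th letter of $W_\gamma(v)=W_\alpha(v)$, which proves the claim.

If $\psi_\alpha(v)\ne0$, it is therefore the next nonzero term. If $\psi_\alpha(v)=0$, then $n$ zeros follow, and the sequence vanishes from there on. So if $\psi_\alpha$ is nilpotent, all carry sequences are ultimately zero, by Lemma~\ref{lem:V}. If no iterate of $\psi_\alpha$ sends $v$ to $0$, the sequence with initial values $0,\dots,0,v$ is not ultimately zero. Lemma~\ref{lem:carry} completes the proof.
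\end{proof}

\section{The finiteness property in cones}\label{sec:cones}

We begin with the statement asked for in \cite[Remark~6.4]{PT}. It needs only Lemma~\ref{lem:V}.

\begin{cor}\label{cor:int}
Let $0\in{\rm int}(\F)$. Then $(q,D_\F)$ has the finiteness property if all zeros of all conjugates of $q$ have modulus at least $c\deg q$. In particular, $\alpha$ is good if all its conjugates have modulus at least $\rho(p)+cn$.
\end{cor}

\begin{proof}
Each $w\in\OO$ is an interior point of $\F+w$. Hence $V=\{0\}$.
\end{proof}

Next we find the full cone in \cite[Theorem~4.1]{PT}. Put
\[
\Gamma_n=\{\gamma\in A^\times:\lambda(\gamma^{-j})>0\text{ for }j=1,\dots,n\}.
\]

\begin{cor}\label{cor:cone}
Assume \eqref{eq:PT}, and take $\varepsilon$ sufficiently small in terms of $\F$.
\begin{itemize}
\item[(i)] If $B(\alpha)\subset\Gamma_n$, then $\alpha$ is good.
\item[(ii)] Suppose also that $\F$ coincides with the half-space $\lambda\ge0$ near $0$. If $B(\alpha)\subset\{\gamma\in A^\times:\lambda(\gamma^{-j})<0\}$ for some $j\in\{1,\dots,n\}$, then $\alpha$ is bad.
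\end{itemize}
\end{cor}

\begin{proof}
By \eqref{eq:PT} we have $V\subset\{0,1\}$, and we can choose $\kappa$ to vanish where $\lambda\ge0$. Then $\Gamma_n$ does not meet $\HH$, and $\psi_\gamma=0$ on $\Gamma_n$. This gives (i).

In (ii) we can also take $\kappa=1$ where $\lambda<0$. Suppose that the carry sequence with initial values $0,\dots,0,1$ has a last nonzero term $z_t=1$. Then Lemma~\ref{lem:GWS} gives $z_{t+j}=1$, a contradiction.
\end{proof}

\begin{rem}
Since $\Gamma_n$ is an open cone containing $1$, part (i) contains \cite[Theorem~4.1]{PT}. The sets $\lambda(\gamma^{-j})=0$ are nowhere dense. So in case (ii) every open cone not contained in $\overline{\Gamma_n}$ contains infinitely many bad shifts. For $\OO=\Z[i]$ and $\lambda={\rm Re}$, the cone $\Gamma_n$ is the sector $|\arg\gamma|<\pi/(2n)$.
\end{rem}

\begin{cor}\label{cor:count}
Let $\F$ be polyhedral. Then $\HH$ is a cone contained in a real algebraic hypersurface. Let $\Omega_n$ be the union of the chambers in which $\psi_\gamma$ is nilpotent. For every monic $p$ of degree $n$, the number of good $\alpha$ with $\|\alpha\|\le T$ is
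\[
\frac{{\rm vol}\{\gamma\in\Omega_n:\|\gamma\|\le1\}}{{\rm vol}(A/\OO)}\,T^k+O(T^{k-1}).
\]
In particular, the good shifts have a density, which depends only on $\F$ and $n$.
\end{cor}

\begin{proof}
The words $W_\gamma(v)$ are determined by the signs of the $\lambda_h(v\gamma^{-j})$. These are homogeneous rational functions of $\gamma$. They are not identically zero, since $\gamma\mapsto v\gamma^{-j}$ is a local diffeomorphism on $A^\times$. Thus $\HH$ is a cone, contained in the union of their zero sets and the zero set of $N_{\K/\Q}$.

For fixed $R$, the points of norm at most $T$ within distance $R$ of a given real algebraic hypersurface form a set of volume $O(T^{k-1})$, see \cite{Won}. Let $\Pi\ni0$ be a fundamental parallelepiped of $\OO$. It follows that all but $O(T^{k-1})$ of the $\alpha$ in question have distance greater than $\rho(p)+cn+{\rm diam}\,\Pi$ from $\HH$. For these, Theorem~\ref{th:main} shows that $\alpha+\Pi$ lies in $\Omega_n$ if $\alpha$ is good, and is disjoint from $\Omega_n$ if $\alpha$ is bad. Comparing volumes gives the result.
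\end{proof}

A qualitative form of Theorem~\ref{th:main} holds for the general orders of \cite{EGPT}. These are the commutative rings $\OO$ with $1$ that are free of finite rank over $\Z$, and $A=\OO\otimes\R$ carries any submultiplicative norm. Say that $u\in A\setminus\{0\}$ has \emph{label} $w\in V$ if there is $\delta>0$ such that $w+su'\in\F$ whenever $0<s<\delta$ and $\|u'-u\|<\delta$.

\begin{theorem}\label{th:general}
Let $\OO$ be a general order, $p\in\OO[x]$ monic of degree $n$, and $a\in A^\times$. Suppose that for each $v\in V\setminus\{0\}$ the vectors $va^{-1},\dots,va^{-n}$ have labels, at least up to and including the first nonzero label. Let $\psi(v)$ be this label, and put $\psi(v)=0$ if all $n$ labels are zero or if $v=0$. Then there is $\eta>0$ such that, whenever $\alpha\in\OO$ and $\|m^{-1}\alpha-a\|<\eta$ for some $m>\eta^{-1}$, the shift $\alpha$ is good if and only if $\psi$ is nilpotent.
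\end{theorem}

\begin{proof}
Lemma~\ref{lem:carry} and the first paragraph of Lemma~\ref{lem:V} hold with the same proofs if $q_0\in A^\times$. As $\eta\to0$ we have $m^{-n}p(\alpha)\to a^n$, so $p(\alpha)\in A^\times$, and $m^ir_i\to\binom nia^{-i}$. Hence, for $v_j,\dots,v_n\in V$,
\[
r_jv_j+\dots+r_nv_n=\binom njm^{-j}\big(v_ja^{-j}+o(1)\big).
\]
Use this in place of Lemma~\ref{lem:GWS} in the proof of Theorem~\ref{th:main}.
\end{proof}

\begin{ex}
Taking $a=1$, we see that the shifts \eqref{eq:narrow} are good for small $\eta$ if each $v\in V\setminus\{0\}$ has label $0$. The case $V\subset\{0,1\}$ gives \cite[Theorem~4.1]{EGPT}. If $\F$ is convex, then $v$ has label $0$ as soon as the segment $[0,v]$ meets ${\rm int}(\F)$. So a convex $\F$ needs no further hypothesis unless its boundary contains a segment from $0$ to another lattice point.

This exception cannot be dropped. Take $\OO=\Z[\sqrt2]$, $\F=[0,1)\omega_1+[0,1)\omega_2$ with $\omega_2=\sqrt2$, and $p=x+\sqrt2$. For an integer $\alpha=m\ge3$ we have $r_1=(m-\sqrt2)/(m^2-2)$, and $1,\sqrt2,1,\sqrt2,\dots$ is a carry sequence. So $m$ is bad.
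\end{ex}

\section{The optimal shift for canonical number systems}\label{sec:sharp}

In this section $\OO=\Z$ and $\F=[0,1)$. Then $\HH=\{0\}$, and $\psi_\gamma$ is nilpotent exactly for $\gamma>0$. Put
\[
M(n)=\sup\{m-\rho(p)\},
\]
the supremum being taken over all monic $p\in\Z[x]$ of degree $n$ and all $m\in\Z$ such that $p(x+m)$ is not a CNS polynomial.

Let $(\zeta_t)_{t\in\Z}$ be the sequence of period $12$ with
\[
(\zeta_0,\dots,\zeta_{11})=(1,-1,1,-1,1,0,-1,2,-2,2,-1,0),
\]
and put $g_t(\tau)=\sum_{j\ge0}\zeta_{t-j}\tau^j/j!$. Then $g_t'=g_{t-1}$, and so
\begin{equation}\label{eq:taylor}
g_t(\tau+h)=\sum_{j\ge0}g_{t-j}(\tau)h^j/j!.
\end{equation}
To four decimals, the values of $g_0,\dots,g_{11}$ at $1.83$ are
\begin{gather*}
0.7263,\ 0.4923,\ 0.6391,\ 0.0886,\ 0.2604,\ 0.8722,\\
-0.0006,\ 0.8562,\ 0.3234,\ 0.7975,\ 0.9278,\ 0.2507.
\end{gather*}
By \eqref{eq:taylor} they change by less than $0.01$ on $[1.83,1.84]$, and $g_6'>0.86$ there. Hence $g_6$ has a unique zero $\tau^*=1.8306\ldots$ in this interval, and
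\begin{equation}\label{eq:cycle}
0<g_t(\tau)<1\qquad(t\in\Z,\ \tau^*<\tau\le1.84).
\end{equation}

\begin{theorem}\label{th:sharp}
We have $M(n)/n\to1/\tau^*=0.5462\ldots$ as $n\to\infty$. More precisely, the following hold.
\begin{itemize}
\item[(i)] Let $0<\tau_1<\tau^*$. If $n$ is large in terms of $\tau_1$, every monic $q\in\Z[x]$ of degree $n$ whose zeros have real part at most $-n/\tau_1$ is a CNS polynomial.
\item[(ii)] Let $\tau^*<\tau\le1.84$. If $n$ is large in terms of $\tau$, then $(x+\lceil n/\tau\rceil)^n$ is not a CNS polynomial.
\end{itemize}
\end{theorem}

\begin{rem}
Apply (ii) to the shifts of $p=(x-R)^n$. For large $n$ and every integer $R\ge0$ we get a bad shift $\alpha>R+0.54n$. Thus both terms of the bound in Theorem~\ref{th:main} are needed.
\end{rem}

For large $n$ the polynomial $q/q_0$ is close to an exponential function. The next lemma describes the carry sequences of this limit.

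\begin{lemma}\label{lem:exp}
Let $0<\tau\le1.84$. Let $(z_t)_{t\in\Z}$ be a bounded sequence of integers whose runs of zeros have bounded length. Suppose that
\[
f_t:=\sum_{j\ge0}z_{t-j}\tau^j/j!\in[0,1]\qquad(t\in\Z).
\]
Then $(z_t)$ ultimately coincides with a shift of $(\zeta_t)$, and $\tau\ge\tau^*$.
\end{lemma}

\begin{proof}
Put $E=e^{-\tau}$ and
\[
Q_j=\int_0^\tau e^{s-\tau}\frac{s^j}{j!}\,ds,\qquad T_j=\sum_{i\ge j}Q_i,\qquad U_j=\sum_{i\ge0}Q_{j+2i}.
\]
Then $Q_0=1-E$. For $j\ge1$ we have $Q_j=\tau^j/j!-Q_{j-1}$ and $Q_j'=Q_{j-1}>0$. The recursion gives the following rounded values, and $T_9<0.0002$ throughout.
\[
\begin{array}{c|ccccccccc}
\tau&E&Q_1&Q_2&Q_3&Q_4&Q_5&Q_6&Q_7&Q_8\\\hline
1.4&.2466&.6466&.3334&.1239&.0361&.0087&.0018&.0003&.0000\\
1.5&.2231&.7231&.4019&.1606&.0503&.0130&.0028&.0005&.0001\\
1.7&.1827&.8827&.5623&.2565&.0915&.0268&.0067&.0015&.0003\\
1.84&.1588&.9988&.6940&.3443&.1333&.0424&.0115&.0027&.0006
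\end{array}
\]
The integral shows that $Q_{j+1}<\tau Q_j/(j+1)$, so $Q_1>Q_2>\cdots$. It also shows that $Q_i/Q_j$ increases with $\tau$ for $i>j$, being a weighted mean of an increasing function over $[0,\tau]$. With the last row of the table we get, for all $\tau\le1.84$,
\begin{equation}\label{eq:Q}
U_2<Q_1<1,\quad Q_2<0.7Q_1,\quad T_2<1.24Q_1,\quad T_{j+1}<Q_j\ \ (j\ge2).
\end{equation}

The sequence $(z_t)$ is the convolution of $(f_t)$ with the coefficients of $e^{-\tau x}$. So $z_t\ge-\sinh\tau$, and $-Ez_t<1/2$. Likewise $d_t:=z_t+z_{t-1}$ arises from $(1+x)e^{-\tau x}$. The positive coefficients of this series have sum $\max\{1,\tau\}+E<2$, and the sum of all coefficients is positive. Hence $d_t\in\{-1,0,1\}$. Put
\[
S_{t,j}=\sum_{i\ge j}Q_id_{t-i},\qquad a_t=S_{t,1}-Ez_{t-1}.
\]
The recursion for $Q_j$ gives $f_t=d_t+a_t$. Thus
\begin{equation}\label{eq:rule}
d_t=1\Rightarrow a_t\le0,\qquad d_t=0\Rightarrow0\le a_t\le1,\qquad d_t=-1\Rightarrow a_t\ge1 .
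\end{equation}
By \eqref{eq:Q}, for $j\ge2$ the sum $S_{t,j}$ has the sign of its first nonzero term.

\smallskip\noindent\emph{Step 1. Restrictions on $(d_t)$.}
If $d_{t-1}=-1$, then $a_t<\frac12-Q_1+T_2<1$. So $-1$ never occurs twice in a row, and
\begin{equation}\label{eq:low}
S_{t,j}\ge-U_j\qquad(j\ge1).
\end{equation}
Together with \eqref{eq:Q} this shows that $S_{t,1}>0$ if its first nonzero term is positive. If all its terms vanish, then $z_{t-1}\ne0$, because runs of zeros are bounded. In both cases $z_{t-1}\le0$ implies $a_t>0$. We obtain the following rule.
\begin{itemize}
\item[(R)] If $d_t=1$ and $z_{t-1}\le0$, there is a last $s<t$ with $d_s\ne0$, and $d_s=-1$.
\end{itemize}
Suppose that $d_s=d_{s-1}=1$. Then $z_{s-1}\ge1$ by (R), so $z_{s-2}\le0$, and (R) applies at $s-1$. Therefore $d_{t-j}=d_{t-j-1}=1$ implies $S_{t,j+2}<0$. In all other cases $S_{t,j}\le Q_j+T_{j+2}$. Hence
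\begin{equation}\label{eq:up}
S_{t,j}\le Q_j+Q_{j+1}=\tau^{j+1}/(j+1)!\qquad(j\ge1).
\end{equation}

\smallskip\noindent\emph{Step 2. If $z_{t-1}\ge1$, then $d_t\ne-1$.}
Otherwise $S_{t,1}\ge1+E>1.15$. But if $d_{t-1}=1$, then $z_{t-2}\le0$, and (R) gives $S_{t,1}<Q_1<1$. If $d_{t-1}\le0$, then $S_{t,1}\le\tau^3/6<1.04$ by \eqref{eq:up}.

\smallskip\noindent\emph{Step 3. The block $(0,-1)$ occurs in $(z_t)$.}
Suppose not. If $d_t=0$, then $|z_t|=|z_{t-1}|$. At the other indices $|z_t|$ rises or falls by one. By Step~2 and our assumption, each rise has $d_t=1$ and $z_{t-1}\le0$. By (R), the preceding change is a fall with $d_s=-1$.

In a given interval let there be $u$ rises, $v$ falls with $d_t=-1$, and $w$ falls with $d_t=1$. Then $u\le v+1$ and $v+w\le u+\max|z_t|$. So $\sum d_t=u+w-v\le2+\max|z_t|$ over every interval. Since $f_t+f_{t-1}=\sum_jd_{t-j}\tau^j/j!$ and $f_t\ge0$, the series $\sum f_t$ converges. Hence $f_t\to0$, and so $z_t\to0$ as $t\to\infty$. This is a contradiction.

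\smallskip\noindent\emph{Step 4. We have $\tau>1.7$, and each block $(0,-1)$ is preceded by $(1,-1,1)$.}
Let $(z_{t-1},z_t)=(0,-1)$. Then $S_{t,1}\ge1$, and \eqref{eq:up} gives $\tau>1.4$. The function $\tau-1-U_2$ is concave, and it is positive at $1.4$ and at $1.84$. At the last index $s$ of a block $(0,1,0)$ we would have $d_s=1$ and, by \eqref{eq:low}, $a_s\ge Q_1-E-U_2=\tau-1-U_2>0$. So the block $(0,1,0)$ does not occur.

We know that $d_{t-1}\ne-1$. If $d_{t-1}=0$, then $Q_2+T_4<1$ forces $d_{t-2}=d_{t-3}=1$, which produces a block $(0,1,0)$. So $d_{t-1}=1$ and $z_{t-2}=1$. As $Q_1<1$, the first nonzero term of $S_{t,2}$ is positive. The value $d_{t-2}=1$ would again produce $(0,1,0)$. Hence $d_{t-2}=0$ and $z_{t-3}=-1$.

Now $1\le Q_1+T_3$, so $\tau>1.5$. The function $Q_2-E-U_3$ is positive at $1.5$, and its derivative $Q_1+E-U_2$ is positive. If $d_{t-3}=1$, we would get $a_{t-1}\ge Q_2-E-U_3>0$, contrary to $d_{t-1}=1$. So $d_{t-3}=0$ and $z_{t-4}=1$.

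If $d_{t-4}=1$, then $z_{t-5}=0$, and (R) gives $S_{t,5}<0$. Otherwise $S_{t,4}\le T_5<Q_4$. In both cases $1\le S_{t,1}\le Q_1+Q_4$, so $\tau>1.7$.

\smallskip\noindent\emph{Step 5. The continuation is forced.}
Put $G_j=Q_j-Q_{j+1}+Q_{j+2}$. On $[1.7,1.84]$ we have $G_j'=G_{j-1}>0$ for $j\ge1$. So the table and \eqref{eq:Q} give
\begin{gather*}
.57<G_1<.65,\quad .39<G_2<.49,\quad .191<G_3<.254,\quad .07<G_4<.11,\\
.158<E<.183,\quad Q_1>.88,\quad Q_1-Q_2>.26,\\
T_5<.058,\quad T_6<.015,\quad T_8<.001.
\end{gather*}
Starting from the block $(1,-1,1,0,-1)$, we find the next eleven terms from \eqref{eq:rule}.
\[
\begin{array}{r|l|c|c|r}
z_{t-1}&a_t\text{ is close to}&\text{error at most}&\text{hence}&z_t\\\hline
-1&E-Q_1+Q_2&T_5&a_t<0&2\\
2&-2E+G_1&T_6&0<a_t<1&-2\\
-2&2E+G_2&T_6&0<a_t<1&2\\
2&-2E+G_3&T_8&a_t<0&-1\\
-1&E+Q_1+G_4&T_8&a_t>1&0\\
0&-Q_1+Q_2&T_5&a_t<0&1\\
1&-E+G_1&T_6&0<a_t<1&-1\\
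-1&E+G_2&T_6&0<a_t<1&1\\
1&-E+G_3&T_8&0<a_t<1&-1\\
-1&E+G_4&T_8&0<a_t<1&1\\
1&-E&T_5&a_t<0&0
\end{array}
\]
By (R) the next nonzero term is not $1$. So it is $-1$, and by Step~4 it comes at once. We are back at the block $(1,-1,1,0,-1)$, and the sequence follows $(\zeta_t)$ from now on.

Letting $t\to\infty$ in $f_t\ge0$ gives $g_t(\tau)\ge0$ for all $t$. By \eqref{eq:taylor} these numbers are not all zero. If $\tau<\tau^*$, then \eqref{eq:taylor} would give $g_6(\tau^*)>0$. Hence $\tau\ge\tau^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Write $P=q/q_0=1+r_1x+\dots+r_nx^n$. In (ii) the coefficients of $P$ converge in $\ell^1$ to those of $e^{\tau x}$. By \eqref{eq:cycle}, $(\zeta_t)$ is a carry sequence for large $n$, and Lemma~\ref{lem:carry} applies.

Suppose that (i) fails for a sequence of polynomials $q$ with $n\to\infty$. Their coefficients are positive. By the Gauss--Lucas theorem the zeros of their derivatives also have real part at most $-n/\tau_1$. Taking logarithmic derivatives at $0$ we get
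\begin{equation}\label{eq:ratio}
r_{j+1}/r_j\le\tau_1/(j+1)<2/(j+1)\qquad(0\le j<n).
\end{equation}
We may assume that $r_1\to\tau\in[0,\tau_1]$. Since $P=\prod(1+y_hx)$ with $|y_h|\le\tau_1/n$, we have $\log P=r_1x+O(1/n)$ on $|x|\le2$. By Cauchy's estimate the coefficients of $P^{\pm1}$ converge in $\ell^1$ to those of $e^{\pm\tau x}$.

If $\tau=0$, then Lemma~\ref{lem:V} applies for large $n$. Each carry sequence ultimately lies in $\{0,1\}$, and then $s_t\ge0$ and $z_t=\kappa(s_t)=0$. This contradicts the choice of $q$. So $\tau>0$.

For each $q$ take a carry sequence that is not ultimately zero. It is bounded, because the series $a+qZ$ from Lemma~\ref{lem:carry} has bounded coefficients and those of $1/P$ are summable. So it is ultimately periodic. Extend its period to a nonzero sequence $(z_t)_{t\in\Z}$. Convolution with $1/P$ gives $|z_t|\le e^\tau+o(1)<7$.

For $j\ge20$, \eqref{eq:ratio} gives $7\sum_{i>j}r_i<r_j<1/8$. So if $20\le j\le n$ and $z_t\neq0$ is followed by $j-1$ zeros, then $s_{t+j}$ has the sign of $z_t$ and modulus less than $1$. If $z_t\ne0$ were followed by $20$ zeros, it would thus be positive, and then it would be followed by $n$ zeros. This is impossible. So all runs of zeros are shorter than $20$.

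A subsequence of these periodic sequences converges termwise. The limit satisfies the hypotheses of Lemma~\ref{lem:exp}, so $\tau\ge\tau^*>\tau_1$. This contradiction proves (i).

Finally, for large $n$, (i) gives $M(n)\le n/\tau_1$, and (ii) with $p=x^n$ gives $M(n)\ge n/\tau$.
\end{proof}

\section{GNS close to the walls}\label{sec:walls}

In an imaginary quadratic field Lemma~\ref{lem:V} applies to all but finitely many shifts, including those on the walls. Part (ii) of the next theorem settles the square, which is left aside in \cite[Remark~4.5]{PT}. As before, the $r_j$ belong to $p(x+\alpha)$.

\begin{theorem}\label{th:imag}
Let $\K$ be imaginary quadratic and let $p\in\OO[x]$ be monic of degree $n$. The following hold for all but finitely many $\alpha\in\OO$.
\begin{itemize}
\item[(i)] If $\F$ is as in Corollary~\ref{cor:cone}\,(ii), then $\alpha$ is good if and only if $\lambda(r_j)\ge0$ for $j=1,\dots,n$.
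\item[(ii)] If $\OO=\Z[i]$ and $\F=[0,1)+[0,1)i$, then $\alpha$ is good if and only if ${\rm Re}\,r_j\ge0$ for $j=1,\dots,n$.
\end{itemize}
\end{theorem}

\begin{proof}
Identify $A$ with $\C$. If an implication fails infinitely often, it fails along a sequence with $|\alpha|\to\infty$ and $|\alpha|/\alpha\to\beta$. Then $|\alpha|^jr_j\to\binom nj\beta^j$. We pass to subsequences freely. Let $C$ be the closed half-plane or quadrant that coincides with $\F$ near $0$.

\emph{Necessity.} If $\alpha$ is good, the carry sequence with initial values $0,\dots,0,1$ has a last nonzero term $z_t=v\in V$, which we may take independent of $\alpha$. Since $s_{t+1},\dots,s_{t+n}\in C$, we get $vr_n\in C$ and $v\beta^j\in C$ for $1\le j\le n$.

In (i) we have $v=1$, so $\lambda(r_n)\ge0$ and $\lambda(\beta^j)\ge0$ for $0\le j\le n$. Suppose that $\lambda(\beta^j)=0$ with $0<j<n$. The recurrence $\beta^{j+1}+\beta^{j-1}=2({\rm Re}\,\beta)\beta^j$ gives $\lambda(\beta^{j\pm1})=0$, and then $\lambda(1)=0$, which is false. So $\lambda(r_j)>0$ for $j<n$ and large $|\alpha|$.

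In (ii) we have $v\in C$, and $C/v$ lies in the closed right half-plane. So ${\rm Re}\,r_n\ge0$, and ${\rm Re}\,\beta^j\ge0$ for $j\le n$. The latter means that $|\arg\beta|\le\pi/(2n)$. Hence ${\rm Re}\,r_j>0$ for $j<n$ and large $|\alpha|$.

\emph{Sufficiency.} In (i) every carry sequence ultimately lies in $\{0,1\}$. Then $\lambda(s_t)\ge0$ and $z_t=0$.

In (ii) we first show that the ${\rm Im}\,r_j$ are all nonnegative or all nonpositive. Again $|\arg\beta|\le\pi/(2n)$, so this is clear if $\beta\ne1$. If $\beta=1$ and $|{\rm Im}\,\alpha|\to\infty$, it follows from $\arg r_j=-j\arg\alpha+O(1/|\alpha|)$. Otherwise we may assume that ${\rm Im}\,\alpha$ is constant and, after shifting $p$, that $\alpha=m\to+\infty$ is real. If $p$ is real there is nothing to prove. If its imaginary part has leading term $ux^h$, then $h<n$ and
\[
\arg r_j=\Big(u\binom hj\Big/\binom nj-u+o(1)\Big)m^{h-n}\qquad(1\le j\le n).
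\]
All these numbers have the sign of $-u$.

Every carry sequence ultimately lies in $V=\{0,1,i,1+i\}$. If all ${\rm Im}\,r_j\ge0$, then ${\rm Im}\,s_t\ge0$, so ultimately $z_t\in\{0,1\}$. If all ${\rm Im}\,r_j\le0$, then ${\rm Re}\,s_t\ge0$, so ultimately $z_t\in\{0,i\}$. In both cases we then have $s_t\in C$, and so $z_t=0$.
\end{proof}

In large degree no such description is possible for all semialgebraic domains.

\begin{proposition}
There is $k_0$ such that the following holds for every order $\OO$ in a number field of degree $k\ge k_0$. No algorithm decides, for a bounded semialgebraic $\F$ defined over $\Q$ and for $p=x$, whether all shifts \eqref{eq:narrow} are good for some $\eta>0$.
\end{proposition}

\begin{proof}
For large $k$ it is undecidable whether a polynomial $g\in\Z[x_2,\dots,x_k]$ has an integer zero \cite{Mat}. Let $\F_0=\sum_l[-\frac12,\frac12)\omega_l$. Let $Y$ be the set of invertible $\xi\in\frac12\F_0$ such that $\xi^{-1}=\sum x_l\omega_l$ satisfies $g(x_2,\dots,x_k)=0$. Then $\F=(\F_0\setminus Y)\cup(Y+1)$ is a semialgebraic fundamental domain with $0\in\F$ and $V\subset\{0,1\}$.

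For small $\eta$, Lemma~\ref{lem:V} shows that a shift \eqref{eq:narrow} is bad if and only if $\kappa(1/\alpha)=1$. This means that $g(m_2,\dots,m_k)=0$. So a suitable $\eta$ exists if and only if $g$ has no integer zero.
\end{proof}

\section{GNS in relative extensions}\label{sec:rel}

The problem in \cite[Remark~6.4]{PT} was raised with a view to a relative version of \cite[Theorem~6.2]{PT}, which we now give. Let $\mathbb L/\K$ be an extension of degree $n$, and let $\mathcal U\supset\OO$ be an order in $\mathbb L$. We call $\gamma$ a \emph{generator} if $1,\gamma,\dots,\gamma^{n-1}$ is an $\OO$-basis of $\mathcal U$. Its minimal polynomial $q$ over $\K$ then lies in $\OO[x]$. We call $\gamma$ a \emph{GNS basis} if moreover $\gamma\ne0$ and $(q,D_\F)$ has the finiteness property.

\begin{theorem}
Let $0\in{\rm int}(\F)$, and suppose that $\mathcal U$ has a generator. Every generator whose conjugates over $\Q$ all have modulus at least $cn$ is a GNS basis. All but finitely many generators are GNS bases if and only if $\K$ is $\Q$ or imaginary quadratic.
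\end{theorem}

\begin{proof}
The first assertion is Corollary~\ref{cor:int}.

Let $\K$ be $\Q$ or imaginary quadratic. The relative discriminants of the generators differ by squares of units of $\OO$, so they take finitely many values. By a theorem of Gy\H{o}ry \cite{Gy} (see also \cite{EG}), the integers of $\mathbb L$ with a given nonzero discriminant over $\K$ lie in finitely many classes modulo the ring of integers of $\K$. All conjugates of an element of $\K$ have the same modulus. So each class has only finitely many members with a conjugate of modulus less than $cn$.

For any other $\K$ there is a unit $u$ of $\OO$ with a conjugate of modulus less than $1$. If $\gamma\ne0$ is a generator, then so are the distinct numbers $u^h\gamma$. For large $h$ they have a conjugate in the unit disk. By \cite[Proposition~2.8]{PT}, all conjugates of a GNS basis lie outside the closed unit disk; the same obstruction is used in \cite[Remark~4.3]{EGPT}. So infinitely many generators are not GNS bases.
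\end{proof}

\end{document}
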